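\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\GSM}{G_{\rm SM}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}

\title{\bf A Game of Volumes in which the Standard Model Group\\ Wins together with its Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett and Nielsen assembled a score for compact Lie groups from Casimir ratios and a bonus for dividing out the centre. By comparing likely candidates they argued that the Standard Model group $S(U(2)\times U(3))$ scores highest. We replace their rules by one ratio of two Riemannian volumes, defined for every compact connected Lie group together with any faithful representation. We prove that the winners are exactly the powers of the Standard Model group acting on quark doublets, and we find the sharp gap to all other pairs. Among irreducible representations the winner is unique. The same volume, minimized over the mass protected anomaly-free representations of the winning group, gives exactly one generation of quarks and leptons. We also determine how much depends on the rules. Under any rule of averaging, one of seven groups wins. In a four-parameter family of games, the Standard Model group wins if and only if it beats three particular rivals.
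\end{abstract}

\section{Introduction}

Why should the gauge group of Nature be $\GSM=S(U(2)\times U(3))$? One way of making this a mathematical question is to look for a simple function on groups that is largest at $\GSM$. Nielsen and Brene \cite{NB,NRS} found such a function in $\chi=(\ln q)/\rank G$. Here $q$ says how much finer the Abelian charges of general representations are than those of non-Abelian singlets.

Bennett and Nielsen \cite{BN} proposed a game based on the smallness of representations. Each simple factor scores the ratio $r=C_A/C_F$ of the adjoint Casimir to the smallest nonzero Casimir. It gets a bonus if its centre is shared with a $U(1)$, and the scores are averaged logarithmically with the dimensions as weights. Nielsen \cite{N4,Nsmall,Ncorfu} then interpreted the non-Abelian part as a ratio of volumes and expressed the bonus as a lattice index. The final form of the score, eqs.~(5)--(8) of \cite{Nsmall}, is
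\begin{equation}\label{old}
\bar S(G)=\Big(q^2\prod_i r_i^{\,d_i}\Big)^{1/d},
\end{equation}
where $d=\dim G$ and the $d_i$ are the dimensions of the simple factors.

Four things were left open. The victory of $\GSM$ was checked against selected rivals, and we know of no proof covering all groups. The representation $F$ is chosen separately for each factor and the Abelian part has its own rule, so the game does not compare representations of $G$ itself; moreover all powers of $\GSM$ tie. The dependence on the rule of averaging was not settled. Finally, \cite{Nsmall} expresses the hope that the same notion of smallness will give the fermions.

We treat all four, in a game played by {\em pairs} $(G,V)$ of a compact connected Lie group and a faithful representation.
\begin{itemize}
\item[a)] The score is a single ratio of volumes. Its maximum over all pairs is attained exactly by the powers of $\GSM$ acting on quark doublets, and the gap to the other pairs is determined (Theorem~\ref{main}). Among irreducible representations of all groups, the only winner is $\GSM$ acting on $Q=({\bf3},{\bf2})_{Y=1/6}$ (Corollary~\ref{medals}).
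\item[b)] Among the faithful, mass protected, anomaly-free representations of $\GSM$, the same score is maximized exactly by one generation or its conjugate (Theorem~\ref{gen}). No bound on the size or number of multiplets is assumed.
\item[c)] For {\em every} averaging rule one of seven groups wins the original game (Theorem~\ref{anymean}).
\item[d)] We solve a four-parameter family of games containing both (\ref{old}) and $\chi$, and find the exact region in which $\GSM$ wins (Theorem~\ref{family}).
\end{itemize}
The idea of comparing volumes is Nielsen's. The observation that $SU(2)$ and $SU(3)$ profit from sharing one $U(1)$, their centres having coprime orders, is due to Bennett and Nielsen.

In section~\ref{group} we collect the facts that concern the group rather than its Lie algebra. Section~\ref{game} sets up the game, section~\ref{simple} scores the simple algebras, and section~\ref{winner} finds the winner. The fermions come in section~\ref{fermions}, and the dependence on the rules in section~\ref{rules}. The Casimir values are in the first appendix.

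\section{What the Group Knows beyond its Lie Algebra}\label{group}

Throughout, $G$ is a nontrivial compact connected Lie group, and representations are complex, unitary and of finite dimension. We use the standard structure theory \cite{BtD}. The Lie algebra is $\mathfrak g=\mathfrak z\oplus\bigoplus_i\s_i$, with $\mathfrak z$ central of dimension $k$ and $\s_i$ simple of dimension $d_i$. Let $Z^0\cong U(1)^k$ be the identity component of the centre and $G'$ the commutator subgroup. The universal cover of $G'$ is $K=\prod_iK_i$, and $Z_i$ denotes the centre of $K_i$. Put
\begin{equation}
\Gamma=Z^0\cap G',\qquad q=|\Gamma|,\qquad\hbox{so that}\quad G\cong(Z^0\times G')/\Gamma .
\end{equation}
The Abelian charges form the character lattice $L\cong\Z^k$ of $Z^0$. The one-dimensional representations of $G$ are the characters of $G/G'=Z^0/\Gamma$. They form a sublattice of index $q$ in $L$, and this is the $q$ of (\ref{old}).

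The map $(g,h)\mapsto g\otimes h$ identifies $\GSM$ with the matrix group $U(2)\otimes U(3)\subset U(6)$. Indeed, an element $(z,z^{-1})$ of the kernel has determinant $z^{-1}$, so $z=1$, and both groups are connected of dimension 12. This well-known action on $2\times3$ matrices (see for instance \cite{BBB}) is the quark doublet $Q$. Here $\Gamma=\Z_6$.

For a finite Abelian group $H$ and a prime $p$, let $\rk_pH$ be the number of cyclic factors in the $p$-part of $H$. For general $G$ the group $\Gamma$ may sit diagonally across many simple factors. Its isomorphism type can nevertheless be shared out among them.

\begin{lemma}\label{share}
There are subgroups $H_i\subset Z_i$ with $\prod_iH_i\cong\Gamma$. Whenever $\prod_i H_i$ is isomorphic to a subgroup of $\Gamma$,
\begin{equation}\label{slots}
n_p:=\sum_i\rk_pH_i\le k\qquad\hbox{for every prime }p .
\end{equation}
\end{lemma}

\begin{proof}
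Let $B$ be a finite Abelian group. The number of cyclic factors of order at least $p^j$ in its $p$-part is the dimension of $p^{j-1}B/p^jB$ over $\Z_p$. It is also the dimension of the subgroup of $p^{j-1}B$ annihilated by $p$. By the first description this number cannot grow on passing to a quotient, and by the second it cannot grow on passing to a subgroup.

Now $\Gamma$ is a subgroup of the centre of $G'$, which is a quotient of $\prod Z_i$. Hence the $j$th largest cyclic $p$-factor of $\Gamma$ is no larger than that of $\prod Z_i$. Split each $Z_i$ into cyclic groups of prime power order and choose subgroups of the required orders. Finally, (\ref{slots}) holds because $U(1)^k$ has only $p^k$ elements annihilated by $p$.
\end{proof}

\begin{lemma}\label{glue}
If $\mathfrak g=(\mathfrak u(1)\oplus\su(2)\oplus\su(3))^k$ and $q\ge6^k$, then $G\cong\GSM^k$.
\end{lemma}

\begin{proof}
The centre of $K$ has order $6^k$. So $G'=K$, and $\Gamma$ is both the centre of $K$ and the whole 6-torsion subgroup of $Z^0$. Pair off the $SU(2)$ and $SU(3)$ factors, and let $\gamma_j=(-1,e^{4\pi i/3})$ in the $j$th pair. The $\gamma_j$ form a basis of $\Gamma\cong\Z_6^k$.

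The reduction $GL_k(\Z)\to GL_k(\Z_6)$ is onto, since it is onto for $SL_k$ and the units of $\Z_6$ are $\pm1$. We may therefore choose coordinates on $Z^0$ in which $\gamma_j$ is $e^{2\pi i/6}$ in the $j$th circle. Then $G$ is a product of $k$ copies of $U(2)\otimes U(3)$.
\end{proof}

\section{Which Game to Play? One Ratio of Volumes}\label{game}

Let $V=W_1\oplus\dots\oplus W_n$ be a representation of $G$, with its irreducible multiplets listed with multiplicity. For $X\in\mathfrak g$ put
\begin{equation}\label{metric}
\|X\|_V^2=\sum_{j=1}^n\frac{\Tr\,W_j(X)W_j(X)^\dagger}{\dim W_j}.
\end{equation}
This is twice the quadratic term of the lattice action $\sum_j(1-{\rm Re}\Tr W_j(e^X)/\dim W_j)$, which has one Wilson term for each multiplet. If $V$ has finite kernel, (\ref{metric}) defines a bi-invariant metric on $G$. We call its volume $\Vol_V(G)$.

As a yardstick we take the adjoint representation, completed by the one-dimensional representations so that it also sees the centre:
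\begin{equation}
A=\mathfrak g_\C\oplus\psi_1\oplus\dots\oplus\psi_k ,
\end{equation}
where the $\psi_j$ are a basis of ${\rm Hom}(G,U(1))\cong\Z^k$. The score of a faithful representation $V$ is
\begin{equation}\label{score}
\boxed{\;S(G,V)=\left(\frac{\Vol_A(G)}{\Vol_V(G)}\right)^{2/d}\;}
\end{equation}
Trivial summands do not affect the score, and we discard them when we say that two pairs are isomorphic.

Let $C_i(W)$ be the quadratic Casimir of $\s_i$ on an irreducible $W$. Let $C_F(\s_i)$ be its smallest nonzero value over all representations of the Lie algebra $\s_i$, and let $r_i=r(\s_i)=C_A(\s_i)/C_F(\s_i)$. Write $\lambda_j\in L=\Z^k$ for the charge vector of $W_j$.

\begin{proposition}\label{formula}
The score does not depend on the basis $\psi_j$. It is given by
\begin{equation}\label{exact}
S(G,V)^d=\frac{q^2\prod_ir_i^{\,d_i}}{D\prod_ic_i^{\,d_i}},\qquad
c_i=\sum_j\frac{C_i(W_j)}{C_F(\s_i)},\qquad D=\det\sum_j\lambda_j\lambda_j^T .
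\end{equation}
Here $c_i\ge1$, and $D$ is a positive integer (equal to $1$ if $k=0$). In particular $S(G,V)\le\bar S(G)$.
\end{proposition}

\begin{proof}
Since $\s_i=[\s_i,\s_i]$, the summands $\mathfrak z,\s_1,\s_2,\dots$ are mutually orthogonal for every invariant symmetric form. On $\s_i$ the $j$th term of (\ref{metric}) is a multiple of the inner product used to define $C_i$. Summing over an orthonormal basis shows that the multiple is $C_i(W_j)/d_i$. The only multiplet of $A$ that sees $\s_i$ is $\s_i\otimes\C$. So on $\s_i$ the ratio of the two metrics is $r_i/c_i$.

On $\mathfrak z$ the metric of $V$ has matrix $\sum\lambda_j\lambda_j^T$, and that of $A$ has matrix $\sum\psi_j\psi_j^T$. The determinant of the latter is $q^2$, because the $\psi_j$ are a basis of a sublattice of index $q$. The squared volume ratio is the ratio of the determinants of the metrics, which gives (\ref{exact}). Faithfulness makes each $\s_i$ act nontrivially on some $W_j$ and makes the $\lambda_j$ span $\mathbb R^k$. Hence $c_i\ge1$ and $D\ge1$.
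\end{proof}

Thus the logarithmic average, the dimensions as weights and the exponent of the centre bonus all follow from (\ref{score}). The denominator in (\ref{exact}) is new, and it is what will select the representation.

\section{How Well Do the Simple Algebras Play?}\label{simple}

We list each compact simple Lie algebra once: $\su(N)$ with $N\ge2$, $\spp(2n)$ with $n\ge2$, $\so(N)$ with $N\ge7$, and the five exceptional ones. By Appendix~1,
\begin{equation}\label{r}
r(\su(N))=\frac{2N^2}{N^2-1},\qquad r(\spp(2n))=\frac{4(n+1)}{2n+1},\qquad r\le2\ \hbox{ for the rest}.
\end{equation}
In particular $r\le8/3$ always.

A {\em player} is a pair $(\s,H)$, where $H$ is a subgroup of the centre of the simply connected group of $\s$. Its {\em mark} is
\begin{equation}
x(\s,H)=r(\s)\,|H|^{2/\dim\s}.
\end{equation}
For $H$ the whole centre this is the individual score of \cite{BN}.

\begin{lemma}[The leading players]\label{front}
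Exactly three players have a mark above $8/3$:
\[
\begin{array}{ll}
P_2=(\su(2),\Z_2), & x_2=\frac83\,2^{2/3}=4.2330\ldots,\\[2pt]
P_3=(\su(3),\Z_3), & x_3=\frac94\,3^{1/4}=2.9611\ldots,\\[2pt]
P_{sp}=(\spp(4),\Z_2), & x_{sp}=\frac{12}5\,2^{1/5}=2.7568\ldots
\end{array}
\]
\end{lemma}

\begin{proof}
For these three algebras the only other choice is $H=1$, and then $x=r\le8/3$. For $\su(N)$ with $N\ge4$ we have $r\le32/15$ and $N^{2/(N^2-1)}\le4^{2/15}<5/4$. For $\spp(2n)$ with $n\ge3$ we have $r\le16/7$ and $2^{2/21}<7/6$. For the rest, $r\le2$, $|H|\le4$ and $\dim\s\ge14$, while $4^{1/7}<4/3$. In each of these cases $x<8/3$.
\end{proof}

The next lemma is needed only in section~\ref{rules}. It says that special unitary groups are the cheapest suppliers of a centre.

\begin{lemma}\label{cheap}
Let $(\s,H)$ be a player with $H\cong\Z_{m_1}\times\dots\times\Z_{m_l}$, where $l\ge0$ and the $m_j>1$ are prime powers. Then $r(\s)\le r(\su(m_j))$ for each $j$, and
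\[
\sum_j(m_j^2-1)\le\dim\s,\qquad\sum_j(m_j-1)\le\rank\s .
\]
Both displayed inequalities are strict unless $l=1$ and $\s=\su(m_1)$.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. For $\su(N)$ the product of the $m_j$ divides $N$. The claims then follow because $r(\su(N))$ decreases with $N$ and $(a-1)+(b-1)<ab-1$ for $a,b>1$. For $\spp(2n)$ we have $H=\Z_2$, and the claims are immediate.

Otherwise $r(\s)\le2<r(\su(m_j))$, and $H$ is $\Z_2$, $\Z_3$, $\Z_4$ or $\Z_2^2$. The two sums are then at most 15 and 3. The algebras in question with nontrivial centre have dimension at least 21. They have rank at least 4, except for $\so(7)$, whose centre is $\Z_2$.
\end{proof}

\section{Putting the Players Together: Who Wins?}\label{winner}

For $(\GSM,Q)$ we have $q=6$ and $D=c_i=1$. Its score is therefore
\begin{equation}
S_*=\Big(6^2\big(\tfrac83\big)^3\big(\tfrac94\big)^8\Big)^{1/12}=\big(3^{15}/2^5\big)^{1/12}=2.95782\ldots,
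\end{equation}
the number found in \cite{BN}. We define
\[
\Delta(G,V)=d\,\ln\frac{S_*}{S(G,V)},\qquad
\tau=\ln\frac{S_*}{8/3}=0.10362\ldots,\qquad
\kappa=\frac{3^{12}}{2^{19}}=1.01364\ldots
\]
By the {\em standard pair} of type $(a,b)$ we mean the group $\GSM^a\times U(2)^b$ acting on the direct sum of one $Q$ for each $\GSM$ and one $\C^2$ for each $U(2)$.

\begin{theorem}\label{main}
Let $V$ be a faithful representation of a nontrivial compact connected Lie group $G$.
\begin{itemize}
\item[(i)] We have $S(G,V)\le S_*$. Equality holds if and only if $(G,V)$ is a standard pair of type $(a,0)$.
\item[(ii)] If $\Delta(G,V)<3\tau$, then $(G,V)$ is a standard pair, and the pair of type $(a,b)$ has $\Delta=\frac23\,b\ln\kappa$. The threshold $3\tau$ is attained by $(SU(2),\C^2)$.
\end{itemize}
In particular, every pair that is not a winner obeys the sharp bound
\[
\Vol_A(G)/\Vol_V(G)\le\kappa^{-1/3}S_*^{\,d/2}.
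\]
\end{theorem}

\subsection{Paying for the circles}

By (\ref{slots}), each circle can host one cyclic factor for each prime. We set a price on these places so that $P_2$ and $P_3$ just break even. This is the usual use of dual variables in maximizing a ratio, as in \cite{Dink}. Put
\begin{equation}
v_2=3\ln\frac{x_2}{S_*}=2\ln2-3\tau=1.0754\ldots,\qquad
v_3=8\ln\frac{x_3}{S_*}=\frac23\ln\kappa=0.00903\ldots
\end{equation}
Both prices are positive. Since $S_*^{12}=x_2^3x_3^8$, they add up to $\ln S_*$.

Choose the $H_i$ as in Lemma~\ref{share}, so that $q=\prod|H_i|$. Taking the logarithm of (\ref{exact}) and using $k\ln S_*=kv_2+kv_3$, we obtain the identity
\begin{equation}\label{account}
\Delta=(k-n_2)v_2+(k-n_3)v_3+\sum_i\delta(\s_i,H_i)+E,
\end{equation}
where
\[
\delta(\s,H)=\dim\s\;\ln\frac{S_*}{x(\s,H)}+v_2\rk_2H+v_3\rk_3H,\qquad
E=\ln D+\sum_id_i\ln c_i\ge0 .
\]
By construction $\delta(P_2)=\delta(P_3)=0$. Every other player has
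\begin{equation}\label{other}
\delta(\s,H)\ge\tau\dim\s\ge3\tau .
\end{equation}
For marks at most $8/3$ this is immediate. By Lemma~\ref{front} only $P_{sp}$ remains, and for it $\delta=7\tau+10\ln(10/9)>10\tau$.

\subsection{Finding the winner}

\begin{proof}[Proof of Theorem~\ref{main}]
All terms of (\ref{account}) are nonnegative, so $S\le S_*$.

Suppose $\Delta<3\tau$. By (\ref{other}), all players are $P_2$ or $P_3$. Since $v_2>3\tau$, we have $n_2=k$. For $\su(2)$ and $\su(3)$, the second smallest nonzero Casimir is respectively $8/3$ and $9/4$ times the smallest. Hence each $c_i$ is either 1 or at least 2, and so is $D$. As $\ln2>3\tau$, we conclude that $E=0$.

With $a=n_3\le k$ we now have $K=SU(2)^k\times SU(3)^a$ and $q=2^k3^a$. It follows that $G'=K$ and that the whole centre of $K$ lies in $Z^0$.

By the Cauchy--Binet formula, $D$ is the sum of the squares of all $k\times k$ minors of the matrix of charge vectors. So $D=1$ means that exactly one set of $k$ charge vectors is independent, say $\lambda_1,\dots,\lambda_k$, and that it is a basis of $L$. Every other $\lambda_j$ vanishes, since otherwise it could be exchanged for one of these to give a second independent set.

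Next, $c_i=1$ means that each simple factor acts on exactly one multiplet, and acts there as a doublet, a triplet or an antitriplet. The centre of that factor lies in $Z^0$ and acts nontrivially on the multiplet. So the multiplet is one of $W_1,\dots,W_k$, and all remaining multiplets are trivial.

Two $SU(2)$ factors cannot act on the same $W_j$, because $(-1,-1)$ would then lie in the kernel of $V$. Likewise two $SU(3)$ factors cannot, because one of $(\omega,\omega^{\pm1})$ with $\omega=e^{2\pi i/3}$ would lie in the kernel. Therefore each of $W_1,\dots,W_k$ carries exactly one $SU(2)$, and $a$ of them also carry one $SU(3)$. Since the $\lambda_j$ form a basis, $Z^0$ acts on these $k$ spaces by arbitrary independent phases. The image of $G$ is thus $(U(2)\otimes U(3))^a\times U(2)^{k-a}$, and the pair is standard.

Conversely, a standard pair of type $(a,b)$ has $E=0$, $n_2=k=a+b$ and $n_3=a$. By (\ref{account}) it has $\Delta=bv_3$. This proves (i) and (ii), the value for $SU(2)$ being immediate. The last assertion follows from $\Vol_A/\Vol_V=S_*^{d/2}e^{-\Delta/2}$ and $v_3<3\tau$.
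\end{proof}

The narrow lead over $U(2)$ noticed in \cite{BN} is exactly a factor $\kappa^{1/6}$ in the score. It thus rests on the inequality $3^{12}>2^{19}$; the number $\kappa$ is the Pythagorean comma of musical tuning.

\subsection{The medals for a single multiplet}

Suppose the group has to be realized on one irreducible multiplet. Then the tie between the powers of $\GSM$ disappears.

\begin{corollary}\label{medals}
Among all closed connected irreducible subgroups $G\ne1$ of $U(N)$, for all $N$, the three highest scores are
\[
\begin{array}{lll}
\hbox{gold:}&2.95782\ldots,&\hbox{only for }\GSM=U(2)\otimes U(3)\subset U(6),\\
\hbox{silver:}&2.95115\ldots,&\hbox{only for }U(2),\\
\hbox{bronze:}&S_*e^{-\tau/5}=2.897\ldots,&\hbox{for }SU(2)\otimes U(2)\otimes U(3)\subset U(12).
\end{array}
\]
\end{corollary}

\begin{proof}
Schur's lemma gives $k\le1$. So the circle and the players $P_2$ and $P_3$ account for at most 12 dimensions. If the other players have total dimension $e\ge3$, then (\ref{other}) gives $\Delta/d\ge\tau e/(12+e)\ge\tau/5$. The third group listed has $q=6$, $E=0$ and $d=15$, and attains this value.

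If there are no other players, then $d\le12$. Either $\Delta/d\ge\tau/4$, or the pair is standard by Theorem~\ref{main}. The only irreducible standard pairs are $(\GSM,Q)$ and $(U(2),\C^2)$.
\end{proof}

\subsection{The rotation groups}

Nielsen \cite{N4,Nsmall} also applied the game to the dimension of space-time. There the Lorentz groups in three and four dimensions tie, and the tie is broken by modified scores that include translations. For the frame rotation groups $SO(n)$, the score (\ref{score}) needs no modification.

\begin{corollary}\label{four}
Among the groups $SO(n)$, $n\ge2$, with any faithful representation, the unique winner is $SO(4)$ acting on vectors. It scores $8/3$, while every $n\ne4$ scores less than $2$.
\end{corollary}

\begin{proof}
For $SO(2)$, (\ref{exact}) gives $S\le1$. For $n=3$ and $n\ge5$ the algebra is simple. A nontrivial irreducible representation of $SO(n)$ has an integral highest weight $(l_j)$. Its Casimir is $\sum l_j(l_j+n-2j)\ge n-1$, in the normalization in which the adjoint has $2(n-2)$. So $S\le2(n-2)/(n-1)<2$.

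For $n=4$ there are two factors $\su(2)$, and $S\le8/3$ with equality exactly when both $c_i$ equal 1. Since $(-1,-1)$ acts trivially in representations of $SO(4)$, this forces $V=({\bf2},{\bf2})$.
\end{proof}

Four is special here because its adjoint consists of two multiplets while its vector is one. If the spin groups are admitted, $Spin(3)$ and $Spin(4)$ still tie at $8/3$.

\section{The Same Volume Applied to the Fermions}\label{fermions}

We now fix $G=\GSM$ and ask for its best representation on left-handed Weyl fermions. Call $V$ {\em mass protected} if $V$ and $\bar V$ have no multiplet in common. Call it {\em anomaly-free} if $\Tr_VX=\Tr_VX^3=0$ for all $X\in\mathfrak g$.

One generation has been derived before from anomaly cancellation and other notions of smallness, such as the number of fields or restrictions on the multiplets and hypercharges \cite{GM,FM,NRS,FSN}. What is new below is that smallness is measured by the very quantity that selected the group.

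We write a multiplet as $(R,n)_y$, where $R$ is the colour representation, $n$ is the dimension of the isospin representation and $y=6Y$ is an integer. It is a representation of $\GSM$ exactly when
\begin{equation}\label{cong}
y\equiv\hbox{triality of }R\pmod3,\qquad y\equiv n-1\pmod2 .
\end{equation}

\begin{theorem}\label{gen}
Among all faithful, mass protected, anomaly-free representations of $\GSM$, the score $S(\GSM,V)$ is maximized exactly by
\begin{equation}\label{onegen}
({\bf3},{\bf2})_1\oplus(\bar{\bf3},{\bf1})_{-4}\oplus(\bar{\bf3},{\bf1})_2\oplus({\bf1},{\bf2})_{-3}\oplus({\bf1},{\bf1})_6
\end{equation}
and its complex conjugate.
\end{theorem}

\begin{proof}
For the $j$th multiplet, let $N_j$ be its dimension. Let $a_j$ and $b_j$ be its colour and isospin Casimirs, in units of those of the triplet and the doublet. By (\ref{exact}) we must minimize
\[
\Pi=c_3^{\,8}\,c_2^{\,3}\,D,\qquad c_3=\sum a_j,\quad c_2=\sum b_j,\quad D=\sum y_j^2 .
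\]
Here $b_j=(n_j^2-1)/3$. For Dynkin labels $(l,l')$ we have $a_j=(l^2+l'^2+ll'+3l+3l')/4$. This is $1$, $9/4$ and $5/2$ for triplets, octets and sextets, and at least 4 for all other coloured multiplets.

Let $\mathcal A(R)$ be the cubic anomaly coefficient, so that $\mathcal A({\bf3})=1$, $\mathcal A({\bf6})=7$, $\mathcal A({\bf8})=0$ and $\mathcal A(\bar R)=-\mathcal A(R)$. The anomaly conditions are
\[
\begin{array}{lll}
\hbox{(A1)}\ \sum n_j\mathcal A(R_j)=0,\quad&\hbox{(A2)}\ \sum N_ja_jy_j=0,\quad&\hbox{(A3)}\ \sum N_jb_jy_j=0,\\[4pt]
\hbox{(A4)}\ \sum N_jy_j=0,&\hbox{(A5)}\ \sum N_jy_j^3=0.&
\end{array}
\]
The representation (\ref{onegen}) satisfies all the hypotheses and has $(c_3,c_2,D)=(3,2,66)$. So its value is $\Pi_0=3^8\cdot528$.

Let $V$ be any competitor with $\Pi\le\Pi_0$. Faithfulness makes $c_3$, $c_2$ and $D$ positive. Moreover $c_2\ge2$. Otherwise a single doublet, which has odd $y$, would be the only contribution to (A3).

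\smallskip
{\em Step 1: $c_3<4$.} If $c_3\ge4$, then $c_2^3D\le528\,(3/4)^8<53$, so $D\le6$. Thus all $|y_j|\le2$, with equality for at most one multiplet. Subtracting (A4) from (A5) excludes that one. So exactly $D$ multiplets have $y=\pm1$, and the others have $y=0$.

The charged multiplets have even $n$, whence $c_2\ge D$. Then $D^4<53$, and (A4) gives $D=2$, with charges $+1$ and $-1$. By (A4), (A2) and (A3), the two charged multiplets have equal $N_j$, $a_j$ and $b_j$. By (\ref{cong}) they have opposite nonzero trialities. If $a_j=1$ they are conjugate, which is forbidden. Hence $a_j\ge5/2$, and $\Pi\ge5^8\cdot2^3\cdot2>\Pi_0$, a contradiction.

\smallskip
{\em Step 2: the coloured multiplets are three triplets or antitriplets.} Since $c_3<4$, there are only four other possibilities, up to conjugating individual colour representations.
\begin{itemize}
\item A single coloured multiplet. It is an octet by (A1) and has $y=0$ by (A2), so it is self-conjugate.
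\item Two triplets. They are conjugate to each other by (A1) and (A2).
\item A triplet and an octet. This violates (A1).
\item A triplet and a sextet. By (A1) the triplet has $n\ge7$. Then $c_2\ge16$ and $\Pi>\Pi_0$.
\end{itemize}
So $c_3=3$ and $c_2^3D\le528$. After conjugating $V$ if necessary, the coloured multiplets are $({\bf3},n_1)_{y_1}$, $(\bar{\bf3},n_2)_{y_2}$ and $(\bar{\bf3},n_3)_{y_3}$, with $n_2\ge n_3$. Conditions (A1) and (A2) read
\begin{equation}\label{three}
n_1=n_2+n_3,\qquad n_1y_1+n_2y_2+n_3y_3=0 .
\end{equation}
None of $y_1,y_2,y_3$ vanishes, by (\ref{cong}).

\smallskip
{\em Step 3: $n_1=2$.} If $n_1\ge4$, then $b_1\ge5$ and $b_2+b_3\ge2$, so $c_2^3D\ge7^3\cdot3>528$. If $n_1=3$, then $(n_2,n_3)=(2,1)$ and $c_2\ge11/3$, so $D\le10$. The congruences $(y_1,y_2,y_3)\equiv(4,5,2)\pmod6$ then force the values $(-2,-1,2)$, which violate (\ref{three}).

\smallskip
{\em Step 4: the charges.} Now $n_2=n_3=1$ and $y_2+y_3=-2y_1$, with $y_1\equiv1$ and $y_2\equiv y_3\equiv2\pmod6$. From $c_2\ge2$ we get $3y_1^2\le y_1^2+y_2^2+y_3^2\le D\le66$. Hence $y_1=1$ and $\{y_2,y_3\}=\{2,-4\}$.

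It follows that $D\ge21$, and therefore $c_2<3$. So exactly one further multiplet carries isospin, and it is a colourless doublet. By (A3) it has $y=-3$. The remaining multiplets are singlets with nonzero charges in $6\Z$. By (A4) their charges add up to 6, and their squares add up to at most $66-30=36$. There is thus exactly one, with $y=6$, and $V$ is (\ref{onegen}).
\end{proof}

\section{How Much Does the Victory Owe to the Rules?}\label{rules}

Bennett and Nielsen were frank about having adjusted the rules in favour of $\GSM$, and they asked for an argument that assumes as little as possible about the averaging. In this section we return to scores of groups alone and measure how much adjustment is needed.

\subsection{Any way of averaging}

Admit a further player $U$, the circle, with an arbitrary mark $u>0$. A {\em team} is a finite nonempty collection of players, with repetitions allowed. An {\em averaging rule} is any real function $M$ on teams with two properties:
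\begin{itemize}
\item On a team of one player, $M$ is the mark of that player.
\item $M(X\sqcup Y)$ lies between $M(X)$ and $M(Y)$, and strictly so if these differ.
\end{itemize}
The second is the classical internality property of means. It holds for every weighted power mean, with arbitrary positive weights.

A group $G$ may field $k$ circles together with players $(\s_i,H_i)$, provided $\prod H_i$ is isomorphic to a subgroup of $\Gamma$. It scores the best $M$ of such a team. This includes the teams allowed in \cite{BN}, where each $H_i$ is trivial or the whole centre. For $u=1$ and the dimension-weighted geometric mean, Lemma~\ref{share} shows that the score is $\bar S(G)$.

\begin{theorem}\label{anymean}
For every $u$ and every averaging rule, the highest score is attained by one of the seven groups
\[
SU(2),\quad U(1),\quad U(2),\quad U(3),\quad\GSM,\quad U(1)\otimes Sp(4),\quad U(3)\otimes Sp(4).
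\]
Let $\mu=M(U,P_2,P_3)$.
\begin{itemize}
\item[(i)] If $x_{sp}<\mu<x_3$, the winners are exactly the powers of $\GSM$.
\item[(ii)] If $\mu\le8/3$ or $\mu\ge x_3$, one of the other six groups is among the winners.
\end{itemize}
\end{theorem}

\begin{proof}
The seven groups can field, respectively, the player $(\su(2),1)$ alone and the teams
\[
\{U\},\quad\{U,P_2\},\quad\{U,P_3\},\quad\{U,P_2,P_3\},\quad\{U,P_{sp}\},\quad\{U,P_3,P_{sp}\}.
\]
Take any team fielded by any group. By (\ref{slots}) it has at most $k$ players of the types $P_2$ and $P_{sp}$ together, and at most $k$ of type $P_3$. Distribute these among the $k$ circles. This splits the team into blocks from the displayed list and single players. By Lemma~\ref{front}, the single players have marks at most $8/3$, the mark of $(\su(2),1)$. By internality, the team scores no more than the best of the seven teams.

For (i), note that removing from a team a player whose mark exceeds the team's score lowers the score. Since $x_2>x_3>\mu$, the teams $\{U,P_2\}$, $\{U,P_3\}$ and $\{U\}$ all score less than $\mu$. Adding $P_{sp}$ keeps them below $\mu$, and also $8/3<\mu$. So $\{U,P_2,P_3\}$ is strictly the best of the seven. By strict internality, a winning team consists of copies of it, and Lemma~\ref{glue} identifies the group. Conversely, every power of $\GSM$ scores $\mu$.

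For (ii), if $\mu\le8/3$, the team of $SU(2)$ does at least as well as $\{U,P_2,P_3\}$. If $\mu\ge x_3$, internality shows that $\{U,P_2\}$ does at least as well.
\end{proof}

So, however the average is taken, $\GSM$ wins as soon as its own team scores between $2.757$ and $2.961$. No other group has to be examined.

\subsection{Changing the bonus and the weights}

Next we vary the marks as well. For $\alpha>0$, $\beta\ge0$, $u>0$ and $0\le\theta\le1$, put $w(\s)=\theta\dim\s+(1-\theta)\rank\s$ and
\begin{equation}\label{T}
T(G)=\frac{k\ln u+\beta\sum_iw(\s_i)\ln r_i+2\alpha\ln q}{w(G)},\qquad w(G)=k+\sum_iw(\s_i).
\end{equation}
The choice $(\alpha,\beta,u,\theta)=(1,1,1,1)$ gives $\ln\bar S$. The choice $(\frac12,0,1,0)$ gives the $\chi$ of Nielsen and Brene.

For $N=m_1\cdots m_l$, with the $m_j$ powers of distinct primes, define
\[
G_N=U(m_1)\otimes\dots\otimes U(m_l)\subset U(N),\qquad G_1=U(1).
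\]
This group has $k=1$ and $q=N$. In particular $G_2=U(2)$ and $G_6=\GSM$.

Put $t_0=\beta\ln(8/3)=T(SU(2))$ and $\epsilon(\s)=\ln\frac{8}{3r(\s)}\ge0$. Write $w_m$ and $\epsilon_m$ for the values of $w$ and $\epsilon$ on $\su(m)$. For $t>0$ define $g_1=0$ and, for $m\ge2$ and primes $p$,
\begin{gather*}
h_m(t)=w_m(t+\beta\epsilon_m),\qquad g_m(t)=2\alpha\ln m-h_m(t),\qquad v_p(t)=\max_{a\ge0}g_{p^a}(t),\\
\Phi(t)=\ln u-t_0-t+\sum_pv_p(t).
\end{gather*}
Since $w_m\ge m-1$, only finitely many $g_m$ are ever positive when $t$ is kept away from zero. So $\Phi$ is continuous and strictly decreasing, and it tends to $-\infty$ as $t\to\infty$.

\begin{theorem}\label{family}
For all values of the four parameters the following hold.
\begin{itemize}
\item[(i)] If $\Phi$ has no zero, $SU(2)$ is a winner. If $\Phi(t)=0$, the highest score is $t_0+t$. It is attained by $G_N$ with $N=\prod p^{a_p}$, where $a_p$ maximizes $g_{p^a}(t)$.
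\item[(ii)] The winners are exactly the powers of $\GSM$ if and only if $\GSM$ scores strictly more than each of $SU(2)$, $U(2)$ and $G_{30}$.
\end{itemize}
\end{theorem}

The prime-by-prime choice of $N$ is the device Ramanujan used for superior highly composite numbers \cite{Ram}.

\begin{proof}
(i) Choose the $H_i$ as in Lemma~\ref{share}. For every $t>0$, rearranging (\ref{T}) gives
\begin{equation}\label{account2}
w(G)\,\big(t_0+t-T(G)\big)=-k\Phi(t)+\sum_p(k-n_p)v_p(t)+\sum_i\delta_t(\s_i,H_i),
\end{equation}
where $\delta_t(\s,H)=w(\s)(t+\beta\epsilon(\s))-2\alpha\ln|H|+\sum_pv_p\rk_pH$. If $H\cong\prod\Z_{m_j}$, with $m_j$ a power of the prime $p_j$, then
\[
\delta_t(\s,H)=\Big[w(\s)(t+\beta\epsilon(\s))-\sum_jh_{m_j}\Big]+\sum_j(v_{p_j}-g_{m_j}).
\]
By Lemma~\ref{cheap}, the bracket is at least $(w(\s)-\sum w_{m_j})(t+\beta\epsilon(\s))\ge0$. Hence $\delta_t\ge0$. Equality holds exactly for the players $(\su(m),\Z_m)$ with $m$ a power of a prime $p$ and $g_m=v_p$.

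It follows that $T(G)\le t_0+t$ whenever $\Phi(t)\le0$. If $\Phi$ has no zero, this holds for all $t>0$, so $T(G)\le t_0$. If $\Phi(t)=0$, every term on the right of (\ref{account2}) vanishes for the stated $G_N$.

(ii) Necessity is clear. For sufficiency take $t=T(\GSM)-t_0$, which is positive because $\GSM$ beats $SU(2)$. For $N=m_1\cdots m_l$ as above,
\[
w(G_N)\big(T(G_N)-t_0-t\big)=\ln u-t_0-t+\sum_jg_{m_j}.
\]
This vanishes for $N=6$. So beating $G_2$ means $g_3>0$, and beating $G_{30}$ means $g_5<0$. Now $h_m/\ln m$ increases with $m$, since $(m-1)/\ln m$, $(m^2-1)/\ln m$ and $\epsilon_m$ all do. Therefore $g_2>0$, and $g_m<0$ for every $m\ge5$.

It remains to compare $g_4$ with $g_2$. We have $w_4-w_2=\frac12w_5$, $w_4\ge\frac58w_5$ and $\epsilon_2=0$. Also $\epsilon_4=\ln\frac54>\frac45\ln\frac{32}{25}=\frac45\epsilon_5$. Hence
\[
h_4-h_2\ge\tfrac12h_5>\alpha\ln5>2\alpha\ln2,
\]
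which says that $g_4<g_2$.

Thus $v_2=g_2>0$ and $v_3=g_3>0$, all other $v_p$ vanish, and all the maximizers are unique. In particular $\Phi(t)=0$. By (\ref{account2}), a winner has only players $P_2$ and $P_3$, with $n_2=n_3=k$. By Lemma~\ref{glue} it is $\GSM^k$.
\end{proof}

For $\chi$, the three conditions reduce to $6>1$, $6>2^2$ and $6^2>30$, which recovers the result of \cite{NB}. For $\beta=\theta=1$ they give the exact winning region
\begin{equation}\label{region}
\max\left\{\frac{2^{43}}{3^{25}}\Big(\frac1{36}\Big)^{\alpha},\ \frac{5^{24}}{2^{17}3^{25}}\Big(\frac5{36}\Big)^{\alpha}\right\}<u<\frac{3^{11}}{2^{17}}\Big(\frac34\Big)^{\alpha}.
\end{equation}
At $\alpha=1$ this is
\[
0.288\ldots=2^{41}/3^{27}<u<\kappa=1.0136\ldots,
\]
and at $u=1$ it is approximately $0.653<\alpha<1.047$. The point $\alpha=u=1$ lies inside the region. In particular, the maximizers of (\ref{old}) are exactly the powers of $\GSM$, as asserted in \cite{BN,Nsmall}.

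\section{Conclusion and Outlook}

The game can now be stated in three steps.
\begin{itemize}
\item[A)] Measure the volume of the group in the metric (\ref{metric}) of a faithful representation.
\item[B)] Compare it, per dimension, with the volume given by the adjoint and the basic one-dimensional representations.
\item[C)] Let the pair with the smallest relative volume win.
\end{itemize}
The winners are the Standard Model group acting on the quark doublet, and its powers. If a single multiplet is required, the winner is unique. On the winning group, the same volume picks out one generation with its hypercharges from all faithful, mass protected, anomaly-free representations.

These are theorems about a function on groups and representations, and they do not show that any dynamics maximizes it. We have considered only connected groups. Theorem~\ref{gen} keeps the group fixed, and it does not explain the number of generations.

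The yardstick $A$ also remains a choice. Rescaling its metric on $\mathfrak z$ by a factor $u$ multiplies the score by $u^{k/d}$, just as in (\ref{T}). By (\ref{region}), $\GSM$ survives a decrease of $u$ by a factor of more than three, but not an increase by $1.4\%$. A physical mechanism behind the game would have to produce a normalization inside this window.

\section*{Appendix 1: The Smallest Casimirs}

Normalize the long roots to have squared length 2, and let $\varrho$ be the Weyl vector. The representation with highest weight $\Lambda$ has Casimir $(\Lambda,\Lambda+2\varrho)$. The fundamental weights $\omega_j$ of a simple algebra have positive inner products with each other. So the Casimir increases strictly with each Dynkin label, and its smallest nonzero value occurs at some $\omega_j$. The values follow from the standard tables \cite{Slansky} (see also Appendix~2 of \cite{BN}):
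\[
\begin{array}{l|l|c|c|c}
\s&\hbox{Casimirs of the }\omega_j&C_A&r&\hbox{centre}\\ \hline
\su(N)&j(N-j)(N+1)/N,\ \ 1\le j<N&2N&\frac{2N^2}{N^2-1}&\Z_N\\[3pt]
\spp(2n)&j(2n+2-j)/2,\ \ 1\le j\le n&2(n+1)&\frac{4(n+1)}{2n+1}&\Z_2\\[3pt]
\so(7)&6,\ 10,\ \frac{21}4&10&\frac{40}{21}&\Z_2\\[3pt]
\so(N),\ N\ge8&j(N-j),\ 1\le j\le\frac{N-3}2;\ \ \frac{N(N-1)}8&2(N-2)&\frac{2(N-2)}{N-1}&\Z_2,\ \Z_4\hbox{ or }\Z_2^2\\[3pt]
G_2&4,\ 8&8&2&1\\[3pt]
F_4&12,\ 18,\ 24,\ 36&18&\frac32&1\\[3pt]
E_6&\frac{52}3,\ \frac{52}3,\ 24,\ \frac{100}3,\ \frac{100}3,\ 48&24&\frac{18}{13}&\Z_3\\[3pt]
E_7&\frac{57}2,\ 36,\ \frac{105}2,\ 56,\ 72,\ \frac{165}2,\ 108&36&\frac{24}{19}&\Z_2\\[3pt]
E_8&60,\ 96,\ 120,\ 144,\ 180,\ 196,\ 240,\ 300&60&1&1
\end{array}
\]
This gives (\ref{r}).

\section*{Appendix 2: Some Checks}

The central element $(z^3\,{\bf1}_2,\,z^{-2}\,{\bf1}_3)$ of $\GSM$ acts on $Q$ by $z$. The group ${\rm Hom}(\GSM,U(1))$ is generated by the determinant of the $2\times2$ block, which takes the value $z^6$ on this element. So the two metrics differ by a factor 36 on $\mathfrak z$, in agreement with Proposition~\ref{formula}.

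The representation matters. The defining representation $\C^2\oplus\C^3$ of $\GSM$ is also faithful, and it too has both $c_i=1$. But its charges are $3$ and $-2$, so $D=13$, and it scores only $S_*\,13^{-1/12}\approx2.39$.

Finally, $S(U(2),\C^2)^4=2^2(8/3)^3=2^{11}/3^3$. Hence
\[
\left(\frac{S_*}{S(U(2),\C^2)}\right)^{12}=\frac{3^{15}}{2^5}\cdot\frac{3^9}{2^{33}}=\kappa^2 ,
\]
which gives $\Delta=\frac23\ln\kappa$, in agreement with Theorem~\ref{main}.

\end{document}
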